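\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\Complex}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\ex}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{algorithm}{Algorithm}
\newtheorem{example}{Example}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{Synchronizing discrete-time critically unstable linear systems via static partial-state coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
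\maketitle

\begin{abstract}
Identical discrete-time linear systems are considered whose eigenvalues on the unit circle may have Jordan blocks of any size. A rank condition is given under which one static output feedback law synchronizes every connected network of such systems. The condition holds for all detectable neutrally stable systems, and it allows a long Jordan chain to be measured through a single output. It is also necessary if there are at most two outputs, if the eigenvalues on the unit circle have multiplicity at most two, or if only one of them is defective. In general no such eigenvalue may have multiplicity above the rank of the output matrix, and an example of order four shows that this bound is not sufficient. The dual problem is treated as well.
\end{abstract}

\section{Introduction}

The designer of a network often knows the dynamics of a single unit, but not how many units there will be or how they will be linked. It is then desirable to have a feedback gain, computed from the model of one unit, that synchronizes every connected network. We call such a gain \emph{universal}.

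For the system $x^+=Ax+u$, $y=Cx$, Tuna \cite{tuna08} proved that a static universal gain exists if $A$ is neutrally stable and $(C,A)$ is detectable. Li, Duan, and Chen \cite{li11} gave a shorter proof by showing that the consensus region of that gain is the whole open unit disk.

Neutral stability already excludes the double integrator, and several ways around it have been studied. One may confine the eigenvalues of the network to a smaller disk \cite{li11}, choose the network along with the gain \cite{xia15}, or use dynamic controllers that exchange their internal states \cite{scardovi09}. Liu, Saberi, and Stoorvogel \cite{liu24} give conditions for dynamic protocols without such an exchange, and prove them necessary for single-input single-output systems. Closest to our question is \cite{tuna09}, in continuous time. There Jordan blocks on the stability boundary are shown to be harmless when $C$ has full column rank, while detectability alone is shown to be insufficient.

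This paper keeps the static gain, the partial-state coupling, and the set of all connected networks, and removes neutral stability. Let $A$ have no eigenvalue outside the unit disk and let $(C,A)$ be detectable. For an eigenvalue $\mu$ on the unit circle let $X_\mu$ be its generalized eigenspace, and let $\B$ be the subspace of states whose free motion is bounded. We prove that a universal gain exists if
\begin{equation}\label{eqn:suff}
\dim X_\mu\le \dim C(\B+X_\mu)\qquad\text{for all such }\mu,
\end{equation}
and only if
\begin{equation}\label{eqn:nec}
\dim X_\mu\le \rank C\qquad\text{for all such }\mu.
\end{equation}
Condition \eqref{eqn:suff} is a special case of the hypothesis of our main result, Theorem~\ref{thm:main}. It does not ask $C$ to be injective on $X_\mu$, because the outputs of other modes count as well. For instance, a triple integrator with position output has no universal gain, yet it has one once two decoupled stable modes, each with its own output, are appended to it.

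We show that \eqref{eqn:suff} is necessary and sufficient in several broad cases, among them all systems with at most two outputs (Theorem~\ref{thm:exact}). The natural conjecture that \eqref{eqn:nec} always suffices is false (Example~\ref{ex:no}), although it becomes true if the feedback may remember one past sample (Corollary~\ref{cor:memory}). We do not obtain a necessary and sufficient rank test for static gains that covers every pair $(C,A)$. Section~\ref{sec:nec} says what is left open.

Section~\ref{sec:notation} fixes notation and Section~\ref{sec:problem} states the problem. Section~\ref{sec:pre} develops a way of extending a gain from an invariant subspace to a larger one, which yields the main theorem in Section~\ref{sec:main}. Necessity is the subject of Section~\ref{sec:nec}, and the dual problem that of Section~\ref{sec:dual}.

\section{Notation and definitions}\label{sec:notation}

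The spectral radius is denoted by $\rho$, and a matrix is \emph{Schur} if its spectral radius is less than one. We write $J_h(\mu)$ for the upper Jordan block of size $h$, $\otimes$ for the Kronecker product, and $\one$ for the vector of ones. Real matrices act on complex spaces, and a subspace is \emph{real} if it is closed under conjugation. A linear map is \emph{cyclic} if the iterates of some vector span the space.

Let $A\in\Real^{n\times n}$. \emph{Invariant} means invariant under $A$. An eigenvalue $\mu$ of $A$ is \emph{critical} if $|\mu|=1$, and \emph{defective} if it has a Jordan block of size greater than one. If $W$ is an invariant subspace or a quotient of two such, $W_\mu$ is its generalized eigenspace at $\mu$ and $n_\mu(W):=\dim W_\mu$. For $W=\Complex^n$ we write $X_\mu$ and $n_\mu$. The \emph{stable subspace} is the sum of the generalized eigenspaces with $|\mu|<1$. Let
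\[
\B:=\{x\in\Complex^n:\ \sup\nolimits_k|A^kx|<\infty\}.
\]
This is the sum of the stable subspace and the critical eigenspaces, so $A$ is neutrally stable when $\B=\Complex^n$. Pair $(C,A)$ is \emph{detectable} if $C$ is injective on each eigenspace with $|\mu|\ge1$.

A matrix $\Lambda=[\lambda_{ij}]\in\Real^{p\times p}$ is \emph{connected} if it has nonnegative entries, positive diagonal, and unit row sums, and its directed graph has a node that can be reached from all others. Then $1$ is a simple eigenvalue and the other eigenvalues lie in the open unit disk. We let $r\in\Real^p$ satisfy $r^T\Lambda=r^T$ and $r^T\one=1$.

\section{Problem statement}\label{sec:problem}

\subsection{Systems under study}

For $i=1,\dots,p$ consider
\begin{equation}\label{eqn:system}
x_i^+=Ax_i+u_i,\qquad y_i=Cx_i,\qquad z_i=\sum_{j=1}^p\lambda_{ij}(y_j-y_i),
\end{equation}
where $C\in\Real^{m\times n}$, and let $\ex:=[x_1^T\ \cdots\ x_p^T]^T$. A gain $L\in\Real^{n\times m}$ is \emph{universal} if $u_i=Lz_i$ yields $x_i(k)-x_j(k)\to0$ for all $i,j$, all initial conditions, all $p$, and all connected $\Lambda$.

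\subsection{Assumptions made}

The following assumptions are in force unless we say otherwise. Both are necessary for a universal gain to exist (Theorem~\ref{thm:nec}).

\medskip
\noindent{\bf (A1)} $\rho(A)\le1$.\\
{\bf (A2)} $(C,A)$ is detectable.
\medskip

Given real subspaces $0=\Y_0\subset\Y_1\subset\dots\subset\Y_t=\range C$, define
\begin{align*}
\X_j&:=\{x:\ CA^kx\in\Y_j\text{ for all }k\ge0\},\\
\B_j&:=\{x\in\X_j:\ (A^kx)_{k\ge0}\text{ is bounded modulo }\X_{j-1}\}.
\end{align*}
These are real invariant subspaces, and $\X_t=\Complex^n$. We call the chain a \emph{ladder} if $C\B_j=\Y_j$ for $j=1,\dots,t$. Then $C\X_j=\Y_j$ too. A ladder is \emph{admissible} if
\begin{equation}\label{eqn:ladder}
n_\mu(\X_j)\le\dim\Y_j\qquad\text{for all critical $\mu$ and all $j$.}
\end{equation}
For $j=0$ this is (A2), and for $j=t$ it is \eqref{eqn:nec}.

Ladders always exist. The \emph{greedy ladder} is given by
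\[
\Y_j:=C\{x:\ (A^kx)_{k\ge0}\text{ is bounded modulo }\X_{j-1}\}.
\]
It has $\Y_1=C\B$. It grows strictly as long as $\X_{j-1}\ne\Complex^n$, because $A$ then has an eigenvector modulo $\X_{j-1}$. Checking \eqref{eqn:ladder} for it takes finitely many rank computations.

\subsection{Objectives}

We want to construct a universal gain from an admissible ladder, and then to find out how close \eqref{eqn:ladder} is to being necessary.

\section{Preliminary results}\label{sec:pre}

\subsection{Reduction to small gains}

The first lemma is the standard modal decomposition; see \cite{li11}. It uses neither (A1) nor (A2).

\begin{lemma}\label{lem:disk}
Gain $L$ is universal if and only if $A-(1-\lambda)LC$ is Schur for all $|\lambda|<1$. In that case $x_i(k)-\bar x(k)\to0$, where $\bar x(k):=(r^T\otimes A^k)\ex(0)$.
\end{lemma}

\begin{proof}
We have $\ex^+=(I\otimes A-(I-\Lambda)\otimes LC)\ex$, whence $(r^T\otimes I)\ex(k)=\bar x(k)$. The error $\ex-\one\otimes\bar x$ evolves in $\ker r^T\otimes\Complex^n$, and it vanishes asymptotically exactly when the differences $x_i-x_j$ do. On that subspace the dynamics are block triangular in a suitable basis, with diagonal blocks $A-(1-\lambda)LC$ for the eigenvalues $\lambda\ne1$ of $\Lambda$. Finally, for large $p$ any given $\lambda$ with $|\lambda|<1$ is a convex combination, with positive weights, of the $p$th roots of unity. The circulant matrix with these weights is connected and has the eigenvalue $\lambda$.
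\end{proof}

Let $W$ be invariant and $\range L\subset W$. We say that $L$ \emph{damps} $W$ if, for each critical $\mu$, the eigenvalues of $(A-\eps LC)|_W$ that tend to $\mu$ as the complex number $\eps$ tends to zero have the form
\[
\mu(1-\sigma\eps)+O(|\eps|^2),
\]
with $\sigma$ in a fixed finite set of positive numbers.

\begin{lemma}\label{lem:small}
Let $L$ damp $\Complex^n$. For each small enough $\gamma>0$ there is $c>0$ such that
\[
\rho\big(A-(1-\lambda)\gamma LC\big)\le1-c\re(1-\lambda)\qquad\text{for all }|\lambda|\le1 .
\]
\end{lemma}

\begin{proof}
For $\eps=\gamma(1-\lambda)$ we have $|\eps|^2\le2\gamma\re\eps$ and $|\eps|\le2\gamma$. For small $\gamma$, an eigenvalue $s$ near a critical $\mu$ therefore satisfies
\[
|s|^2\le1-2\sigma\re\eps+O(|\eps|^2)\le1-\sigma\re\eps .
\]
The remaining eigenvalues stay in a fixed disk of radius less than one.
\end{proof}

\subsection{Regular gains}

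Damping imposes equality constraints on $L$ when there are Jordan blocks, so a small change in $L$ may destroy it. We work with a stronger property that can be restored after a perturbation. The idea is transversality, as in Arnold's study of matrix families \cite{arnold71}.

Let $W$ be a real invariant subspace. For each critical $\mu$ fix a basis $U_\mu^0$ of $W_\mu$, written as a matrix and partitioned so that $AU_\mu^0=U_\mu^0F_\mu^0$ with $F^0_\mu$ block upper triangular and all diagonal blocks of the form $\mu I$. Assign to each diagonal block a square \emph{slope matrix} $K$ of its size. The data at $\bar\mu$ are to be the conjugates of those at $\mu$. Consider the equations
\begin{equation}\label{eqn:design}
(A-\eps LC)U_\mu(\eps)-U_\mu(\eps)F_\mu(\eps)=0\pmod{\eps^{2n}},\qquad \mu\text{ critical},
\end{equation}
in the following unknowns:
\begin{itemize}
\item a matrix $L$ with $\range L\subset W$;
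\item polynomial matrices $U_\mu$ of degree less than $2n$, with columns in $W$ and $U_\mu(0)=U_\mu^0$;
\item block upper triangular polynomial matrices $F_\mu$ of degree less than $2n$, with $F_\mu(0)=F^0_\mu$ and diagonal blocks $\mu(I-\eps K)+O(\eps^2)$.
\end{itemize}
The left side takes values in the tuples of truncated polynomial matrices with columns in $W$ and no constant term. A solution is \emph{real} if $L$ is real and $(U_{\bar\mu},F_{\bar\mu})$ is the conjugate of $(U_\mu,F_\mu)$.

We call $L$ \emph{regular on $W$} if, for some data in which every slope matrix has distinct positive eigenvalues, $L$ belongs to a real solution at which the derivative of the left side of \eqref{eqn:design} with respect to the unknowns is onto. The equations commute with conjugation, so the derivative is onto over the reals exactly when its complexification is. We always check the latter, treating $\mu$ and $\bar\mu$ independently.

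\begin{lemma}\label{lem:damp}
If $L$ is regular on $W$, then $L$ damps $W$. Moreover, for each critical $\mu$, the polynomial $\det(A-\mu I-\eps LC)|_W$ has a zero of order exactly $n_\mu(W)$ at $\eps=0$.
\end{lemma}

\begin{proof}
Complete $U_\mu(\eps)$ with a basis of the invariant complement of $W_\mu$ in $W$, on which $A$ acts as $A'$, say. In this basis $A-\eps LC$ has at most $n$ diagonal blocks, namely the matrices $\mu(I-\eps K)+O(\eps^2)$ followed by $A'+O(\eps)$. The blocks above the diagonal are $O(1)$ and those below are $O(\eps^{2n})$. Multiply the $a$th group of basis vectors by $\eps^{2a}$. All off-diagonal blocks then become $O(\eps^2)$.

Each $K$ is diagonalizable and $\mu$ is not an eigenvalue of $A'$. Hence at points $s$ near $\mu$ the resolvent of $\diag(\mu(I-\eps K),\dots,A'+O(\eps))$ has norm $O(1/\min_\sigma|s-\mu(1-\sigma\eps)|)$, where $\sigma$ ranges over the eigenvalues of the slope matrices. This gives damping. In particular $n_\mu(W)$ eigenvalues are at distance of exact order $|\eps|$ from $\mu$, while the others stay away from $\mu$. This gives the order of the zero.
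\end{proof}

From now on, when a critical $\mu$ is fixed, we write $P:=A-\mu I$ and often drop the subscript $\mu$. Let $L$ be a possibly complex matrix with range in $W$, such that $\det(P-\eps LC)|_W$ is not identically zero. The \emph{root subspace} $V$ of this pencil consists of the first terms of the finite chains $\zeta_1,\dots,\zeta_h\in W$ with $P\zeta_a=LC\zeta_{a+1}$, where $\zeta_{h+1}=0$.

\begin{fact}\label{fact:pencil}
The dimension of $V$ is the order of the zero of $\det(P-\eps LC)|_W$ at $\eps=0$, and $V$ depends continuously on $L$ as long as this order is constant. The map $LC$ is injective on $V$. With $\K:=CV$,
\[
PW+L\K=W,\qquad \{x\in W:\ Px\in L\K\}=V .
\]
\end{fact}

\begin{proof}
By the Weierstrass canonical form \cite[Ch.~XII]{gantmacher}, bases of the domain and the codomain can be chosen so that $P=\diag(N,I)$ and $LC=\diag(I,N')$ with $N$ nilpotent. Then $V$ is the first summand, and the algebraic statements can be read off. Also, $V$ is the generalized null space of $(P-\eps_0LC)^{-1}P$ for any $\eps_0$ at which the pencil is invertible. Continuity follows from that of spectral projections.
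\end{proof}

By Fact~\ref{fact:pencil} the following two linear maps, with values in $\Complex^m/\K$, are well defined:
\begin{align*}
Ry&:=Cx,&&\text{where }x\in W,\ \ Px\in Ly+L\K &&(y\in\Complex^m/\K),\\
B\xi&:=Cx,&&\text{where }x\in\xi+W,\ \ Px\in L\K &&(P\xi\in W).
\end{align*}
The vector $x$ is unique modulo $V$. It solves a surjective linear system, so it can be chosen continuously when the data and $V$ vary continuously.

\subsection{Extending a regular gain}\label{sec:extend}

Let $L$ be regular on $W$. Let $W^+\supset W$ be a real invariant subspace such that no critical eigenvalue is defective on $Q:=W^+/W$. For each critical $\mu$ choose a matrix $Z_\mu$ whose columns lie in $W^+_\mu$ and give a basis of $Q_\mu$, with $Z_{\bar\mu}$ the conjugate of $Z_\mu$. For $x\in W^+$ let $\pi_\mu x$ be the coordinate vector of its component in $Q_\mu$. Put
\[
\Xi_\mu:=\{x\in W^+:\ Px\in L\K\}.
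\]
Fact~\ref{fact:pencil} shows that $\Xi_\mu\cap W=V$, that $\pi_\mu$ identifies $\Xi_\mu/V$ with $Q_\mu$, and that $PW^++L\K=\ker\pi_\mu$.

\begin{fact}\label{fact:root}
Let $L'$ be a complex matrix with range in $W^+$ that agrees with $L$ on $\K$, and let $\pi_\mu L'C$ be injective on $\Xi_\mu/V$. Then $\det(P-\eps L'C)|_{W^+}$ is not identically zero, and the root subspace of this pencil is $\Xi_\mu$.
\end{fact}

\begin{proof}
The map $L'C$ is injective on $\Xi_\mu$, and $P\Xi_\mu\subset L'CV$. So every vector of $\Xi_\mu$ starts a chain, and the block of the pencil from $\Xi_\mu$ to $L'C\Xi_\mu$ has determinant $c\,\eps^{\dim\Xi_\mu}$ with $c\neq0$. Since $PW^++L'C\Xi_\mu=W^+$, the quotient block is invertible at $\eps=0$. Now apply Fact~\ref{fact:pencil}.
\end{proof}

\begin{lemma}\label{lem:extend}
Suppose that $C$ is injective on $\Xi_\mu$ for every critical $\mu$.
\begin{enumerate}
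\item[(a)] Let $H$ be a small enough real matrix with range in $W^+$ and $HCW=0$, such that each $\mu^{-1}\pi_\mu HCZ_\mu$ has distinct positive eigenvalues. Then $L+H$ is regular on $W^+$.
\item[(b)] Let $W^+=W+\spn\{x,\bar x\}$ with $x\in\Xi_\mu$ and $\pi_\mu x=1$. Let $\ell$ be a row vector with $\ell\K=0$ and $\ell Cx=\mu$. If $\mu$ is real, let $x$ and $\ell$ be real. Then there is a smooth curve of real matrices $L_\delta$, with $L_0=L$ and $\pi_\mu L_\delta=\delta\ell+o(\delta)$, that are regular on $W^+$ for small $\delta>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Append $Z_\mu$ to $U_\mu^0$ as a last block, and regard its slope matrix $K_\mu$ as a parameter. Let $(L,U,F)$ be the given solution on $W$.

\emph{A family of solutions.} For real $H$ with range in $W^+$ and $HCW=0$, the matrices $U$ and $F$ still solve \eqref{eqn:design} for $L+H$. We complete them to
\[
U^+=[U\ \ Z],\qquad F^+=\begin{bmatrix}F&G\\0&F'\end{bmatrix},\qquad Z(0)=Z_\mu,\quad F'(0)=\mu I .
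\]
For $a\ge1$ the coefficients of $\eps^a$ must satisfy an equation
\[
PZ_a-U^0G_a-Z_\mu F'_a=\text{a polynomial in $H$ and the earlier coefficients}.
\]
It has a unique solution with the columns of $Z_a$ in the invariant complement of $W^+_\mu$ in $W^+$. Applying $\pi_\mu$ for $a=1$ gives $K_\mu=\mu^{-1}\pi_\mu HCZ_\mu$. We thus obtain real solutions that depend continuously on $H$. At $H=0$ we have $K_\mu=0$, $F'=\mu I$, and the columns of $Z-Z_\mu$ lie in $W$. Call this the base solution. Surjectivity is an open condition, so (a) follows once we show that the derivative is onto at the base solution.

\emph{Reduction to one component.} Denote variations by dots. First let $\dot L$, $\dot U$, $\dot Z$ have columns in $W$, and let $\dot F'=0$. Such variations produce exactly the targets with columns in $W$. For the old columns this is the regularity of $L$. For the new columns it holds because $(\dot Z,\dot G)\mapsto(P-\eps LC)\dot Z-U\dot G$ is onto, as $PW+W_\mu=W$. So we may work modulo $W$.

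For an eigenvalue $\nu\ne\mu$ of $A$ on $Q$, the map $\dot U^+\mapsto A\dot U^+-\dot U^+F^+$ is bijective on the $Q_\nu$-component, because $\mu$ is the only eigenvalue of $F^+(0)$. Only the $Q_\mu$-component of the equation at $\mu$ remains. Write $\pi_\mu\dot U=\eps\eta$ and $\dot F'=-\mu\eps\dot K_\mu+\eps^2\theta$. That component is $-\eps$ times
\begin{equation}\label{eqn:lin}
[\eta\ \ \theta]M+\pi_\mu\dot L\,CU^+-[0\ \ \mu\dot K_\mu],\qquad
M:=\begin{bmatrix}F-\mu I&G\\0&\eps I\end{bmatrix},
\end{equation}
taken modulo $\eps^{2n-1}$. The variations $\eta$, $\theta$, $\pi_\mu\dot L$ are independent for different $\mu$, and \eqref{eqn:lin} can be treated row by row.

\emph{Surjectivity.} A linear functional on rows $w(\eps)$ modulo $\eps^{2n-1}$ has the form $w\mapsto{\rm Res}_{\eps=0}\,w\psi$ with $\psi=\sum_{a=1}^{2n-1}\psi_a\eps^{-a}$. Suppose that it annihilates all rows of the form $[\eta\ \ \theta]M$, that is, $M\psi$ has no pole. Then the lower block of $\psi$ has at most a simple pole, and $(F^+-\mu I)\psi$ has no pole. Let $\sum_{a\ge1}\zeta_a\eps^{-a}$ be the polar part of $U^+\psi$. By \eqref{eqn:design}, $(P-\eps LC)U^+\psi$ has no pole. Therefore
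\[
P\zeta_a=LC\zeta_{a+1}\quad(a\ge1),\qquad \zeta_a\in W\quad(a\ge2).
\]
Thus $\zeta_a\in V$ for $a\ge2$, and $\zeta_1\in\Xi_\mu$. For constant rows $\ell'$ and $\kappa$, the functional takes the values
\begin{equation}\label{eqn:values}
\ell'C\zeta_1\ \text{ at }\ \ell'CU^+,\qquad \kappa\,\pi_\mu\zeta_1\ \text{ at }\ [0\ \ \kappa].
\end{equation}
If it annihilates every $\ell'CU^+$, then $C\zeta_1=0$, so $\zeta_1=0$ by hypothesis. As $LC$ is injective on $V$, all $\zeta_a$ vanish. As $U^+(0)$ is injective, $\psi=0$. Hence \eqref{eqn:lin} is onto with $\dot K_\mu=0$, and (a) is proved.

\emph{The curve.} In case (b) let $K_\mu=K_{\bar\mu}$ be one real parameter. Take $\dot K_\mu=1$ and $\pi_\mu\dot L=\ell$, and the conjugate values at $\bar\mu$. We have $\ell C=\mu\pi_\mu$ on $\Xi_\mu=V+\spn\{x\}$. By \eqref{eqn:values}, every functional that annihilates all rows $[\eta\ \ \theta]M$ also annihilates $\ell CU^+-[0\ \ \mu]$. So $\eta$ and $\theta$ can be chosen to make \eqref{eqn:lin} zero. The other components can then be cancelled as in the reduction above, which leaves $\pi_\mu\dot L$ unchanged. Averaging this variation with its conjugate gives a real vector in the kernel of the derivative. By the implicit function theorem it is tangent to a curve of real solutions. Along this curve $K_\mu=\delta+o(\delta)$ is positive for small $\delta>0$, and the derivative remains onto.
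\end{proof}

We next give a condition under which part (b) can be applied repeatedly. Let $\X\supset W$ be a real invariant subspace and $\Y:=C\X$. For a critical $\mu$, take a Jordan basis of $(\X/W)_\mu$ whose chains have lengths $h_1,\dots,h_q$ and eigenvectors $\xi_1+W,\dots,\xi_q+W$. Put
\[
b_i:=B\xi_i,\qquad h_0:=\dim\Y-n_\mu(\X),
\]
so that $h_0+\dots+h_q=\dim\Y/\K$. We say that $L$, regular on $W$, is \emph{ready for $\X$} if for every critical eigenvalue $\mu$ of $A$ we have $h_0\ge0$, and for some Jordan basis and some $b_0\in\Y/\K$ (both real if $\mu$ is real) the vectors
\begin{equation}\label{eqn:ready}
R^kb_i,\qquad 0\le i\le q,\quad 0\le k<h_i,
\end{equation}
form a basis of $\Y/\K$. When $W=\X$, this says that $R$ is cyclic on $\Y/\K$.

\begin{lemma}\label{lem:finish}
Let $L$ be regular on $W$ and ready for $\X$, and let all eigenvalues of $A$ on $\X/W$ be critical. Then there is a gain that is regular on $\X$ and ready for $\X$.
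\end{lemma}

\begin{proof}
Suppose $W\ne\X$. It suffices to enlarge $W$ once while keeping both properties. Fix $\mu$ with $q\ge1$. Choose $x\in\xi_1+W$ with $Px\in L\K$, so that $g:=Cx$ represents $b_1$, and let $W^+:=W+\spn\{x,\bar x\}$. Since $g\notin\K$, the matrix $C$ is injective on $\Xi_\mu=V+\spn\{x\}$. The same holds at $\bar\mu$, and at any other critical $\nu$ the subspace $\Xi_\nu$ is the old root subspace. Choose $\ell$ with $\ell g=\mu$ that vanishes on $\K$ and on all vectors \eqref{eqn:ready} other than $b_1$. For real $\mu$ take $x$ and $\ell$ real. Lemma~\ref{lem:extend}(b) gives gains $L_\delta$ that are regular on $W^+$. We show that they are ready for $\X$ when $\delta>0$ is small.

At a critical $\nu\ne\mu,\bar\mu$, the determinant of the pencil on $W^+$ has a zero of order $n_\nu(W)$ for all small $\delta\ge0$. At $\delta=0$ the objects $V$, $R$, $b_i$ computed on $W^+$ are the old ones. So \eqref{eqn:ready} remains a basis by continuity.

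At $\mu$ we rescale. Let $S_\delta$ be the map of $W^+$ that is the identity on $\ker\pi_\mu$ and sends $x$ to $x/\delta$. On $W^+$ we have $S_\delta P=P$. Hence replacing $L_\delta$ by $S_\delta L_\delta$ changes neither the root subspace, nor $R$, nor $B\xi_i$ for $i\ge2$. As $\delta\to0$,
\[
S_\delta L_\delta\to\hat L:=L+x\ell .
\]
By Fact~\ref{fact:root} the root subspace for $\hat L$ is $V+\spn\{x\}$. It has the same dimension as for $\delta>0$, so all the objects converge to those of $\hat L$, which we mark with hats. We have
\[
\hat\K=\K+\spn\{g\},\qquad \hat L\hat\K=L\K+\spn\{Lg+\mu x\}.
\]
The definitions now give, modulo $\hat\K$, that $\hat Ry=Ry$ whenever $\ell y=0$, and $\hat B\xi_i=b_i$ for $i\ge2$.

If $h_1>1$, the first chain loses its eigenvector and gets a new one, $\xi'$, with $P\xi'\in x+W$. The value of $B$ at $\delta\xi'$ for the gain $L_\delta$ is $\delta C\xi'+Cx_\delta$, where $x_\delta\in W^+$ solves
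\[
Px_\delta+\delta S_\delta P\xi'\in S_\delta L_\delta\K_\delta
\]
and $\K_\delta$ is the subspace $\K$ for $L_\delta$. Since $\delta S_\delta P\xi'\to x$, the limit equation is $Px_0+x\in\hat L\hat\K$. It is solved by any $x_0\in W$ with $Px_0\in\mu^{-1}Lg+L\K$. So the rescaled new starting vector tends to $\mu^{-1}Rb_1$.

By the choice of $\ell$, the new family \eqref{eqn:ready} therefore tends, up to nonzero scalings, to the old family with $b_1$ deleted. That is a basis of $\Y/\hat\K$. Readiness at $\bar\mu$ follows by conjugation.
\end{proof}

\section{Synchronization via output feedback}\label{sec:main}

It remains to produce readiness on each rung of a ladder. This is where the outputs of the other modes are used.

\begin{lemma}\label{lem:rung}
Consider an admissible ladder and $1\le j\le t$. Let $L$ be regular on $\X_{j-1}$ and ready for $\X_{j-1}$. Then there is a real $H$ with $H\Y_{j-1}=0$ such that $L+H$ is regular on $\B_j$ and ready for $\X_j$.
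\end{lemma}

\begin{proof}
Use the notation of Section~\ref{sec:extend} with $W=\X_{j-1}$ and $W^+=\B_j$. If $Px\in W$ and $Cx\in\Y_{j-1}$, then $W+\spn\{x\}$ is invariant with outputs in $\Y_{j-1}$, so $x\in W$. Hence the columns of $CZ_\mu$ are independent modulo $\Y_{j-1}$, and $C$ is injective on $\Xi_\mu$.

\emph{The family of gains.} Consider the finitely many subspaces $\mathcal S=CW'$, where $W'$ is the sum of $W$, the stable subspace of $W^+$, and any collection of the critical subspaces $W^+_\nu$. Choose each $Z_\nu$ so that, for every such $\mathcal S$, an initial segment of the columns of $CZ_\nu$ is a basis of $(\mathcal S+CW_\nu^+)/\mathcal S$. A generic basis of $Q_\nu$ has this property, and it can be taken real for real $\nu$.

Let $\mathcal H$ be the complex linear space of pairs $(H,\kappa)$, with $\kappa$ a scalar, such that $\range H\subset W^+$, $H\Y_{j-1}=0$, and each $\nu^{-1}\pi_\nu HCZ_\nu$ is upper triangular with diagonal $\kappa,2\kappa,3\kappa,\dots$. It is closed under conjugation and contains real pairs with $\kappa>0$. For small such pairs, $L+H$ is regular on $W^+$ by Lemma~\ref{lem:extend}(a).

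Fix a critical $\mu$ and a Jordan basis of $(\X_j/W^+)_\mu$, real if $\mu$ is real, with eigenvectors $\xi_i+W^+$. By Fact~\ref{fact:root}, for $\kappa\ne0$ the root subspace for $L+H$ is $\Xi_\mu$. So $\K^+:=C\Xi_\mu$ does not depend on $H$. The maps $R^+$ and $B^+$ associated with $L+H$ are rational in $(H,\kappa)$. We have $h_0\ge0$ by \eqref{eqn:ladder}. Thus the determinant of the family \eqref{eqn:ready} is a rational function of $(H,\kappa,b_0)$. We show that it is nonzero at some complex point. It is then nonzero at generic real points, and one small real pair with $\kappa>0$ serves all $\mu$ at once.

\emph{Permitted changes of $H$.} Since $CW^+=\Y_j$, there are $v_1,\dots,v_d\in W^+$ such that the vectors $f_i:=Cv_i$ form a basis of $\Y_j$ modulo $\Y_{j-1}+\K^+$. By the choice of the $Z_\nu$, we can take first some vectors of the stable subspace, and then an initial segment of the columns of $Z_\nu$ for each critical $\nu\ne\mu$ in turn. Let
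\[
\Sigma:=\Y_{j-1}+\spn\{f_1,\dots,f_d\},\qquad\text{so that}\quad \Y_j/\K^+\cong\Sigma/\K .
\]
Start from a pair $(H,1)\in\mathcal H$ with $\pi_\mu H\Sigma=0$. Choose $w_i\in\K^+$ with $\pi_\mu Hw_i=\pi_\mu P\xi_i$.

The $w_i$ are independent modulo $\Sigma$. Indeed, let $\xi$ be a combination of the $\xi_i$ with $\pi_\mu P\xi=0$. Then $P(\xi-x)\in W$ for some $x\in W^+$. So the motion of $\xi-x\in\X_j$ is bounded modulo $W$. Thus $\xi\in W^+$, and the combination is trivial.

We may add $(Pv)\varphi$ to $H$, where $\varphi$ is a row vector vanishing on $\Y_{j-1}$, in either of two cases:
\begin{itemize}
\item $v\in W$;
\item $v=v_a$ and $\varphi$ also vanishes on $f_1,\dots,f_a$.
\end{itemize}
In both cases the pair stays in $\mathcal H$ and $\pi_\mu H$ is unchanged. For $y\in\Sigma$, applying $\pi_\mu$ to the defining equations of $R^+$ and $B^+$ shows that they reduce to
\begin{align*}
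R^+y&=Cx,& x&\in W^+,& Px&\in(L+H)y+L\K,\\
B^+\xi_i&=Cx,& x&\in\xi_i+W^+,& Px&\in(L+H)w_i+L\K .
\end{align*}
So the change adds $(\varphi y)Cv$ to $R^+y$ and $(\varphi w_i)Cv$ to $B^+\xi_i$.

\emph{A point where the determinant is nonzero.} On $\Sigma/\K=(\Y_{j-1}/\K)\oplus\spn\{f_1,\dots,f_d\}$ we have
\[
R^+=\begin{bmatrix}R&D\\0&E\end{bmatrix},
\]
where $R$ is cyclic by hypothesis. The permitted changes make $D$ arbitrary and add any strictly upper triangular matrix to $E$. If $d=0$, then $R^+$ is already cyclic. Otherwise add to $E$ a large multiple of the shift $f_a\mapsto f_{a-1}$, so that $f_d$ is a cyclic vector of $E$. Then choose $D$ to vanish on $E^kf_d$ for $k<d-1$ and to send $E^{d-1}f_d$ to a cyclic vector of $R$. Now $f_d$ is a cyclic vector of $R^+$.

Next use row vectors $\varphi$ that vanish on $\Sigma$ and are dual to the $w_i$. These leave $R^+$ unchanged and make the vectors $b_i=B^+\xi_i$ arbitrary. Take $b_0$ to be a cyclic vector of $R^+$, and set $b_i:=(R^+)^{h_0+\dots+h_{i-1}}b_0$. Then \eqref{eqn:ready} is a basis.
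\end{proof}

The lemmas combine into the following procedure. It involves generic choices and local solutions of the polynomial equations \eqref{eqn:design}, and is not a closed formula.

\begin{algorithm}\label{alg:L}
Given an admissible ladder, set $L:=0$ and $j:=1$. If $t=0$, stop.

\smallskip\noindent
Step 1: Replace $L$ by the gain $L+H$ of Lemma~\ref{lem:rung}, which is regular on $\B_j$.

\smallskip\noindent
Step 2: Extend $L$ to $\X_j$, one vector or conjugate pair at a time, as in Lemma~\ref{lem:finish}.

\smallskip\noindent
Step 3: If $j<t$, increase $j$ by one and return to Step 1.

\smallskip\noindent
Step 4: Multiply $L$ by a small $\gamma>0$ as in Lemma~\ref{lem:small}.
\end{algorithm}

We can now state the main theorem.

\begin{theorem}\label{thm:main}
Let $\rho(A)\le1$ and let $(C,A)$ have an admissible ladder. Then Algorithm~\ref{alg:L} yields a universal gain $L$. For every connected $\Lambda$, the solutions of \eqref{eqn:system} with $u_i=Lz_i$ synchronize to
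\[
\bar x(k)=(r^T\otimes A^k)\ex(0).
\]
Moreover, there is $c>0$, independent of $p$ and $\Lambda$, such that $x_i(k)-\bar x(k)=O(\beta^k)$ for every $\beta>1-c(1-\re\lambda_2)$. Here $\lambda_2$ has the largest real part among the eigenvalues of $\Lambda$ other than $1$.
\end{theorem}

\begin{proof}
The subspace $\X_0$ carries no critical eigenvalue and $\Y_0=0$. So $L=0$ is regular on $\X_0$ and ready for $\X_0$. Suppose that $L$ is regular on $\X_{j-1}$ and ready for $\X_{j-1}$. Lemma~\ref{lem:rung} gives a gain that is regular on $\B_j$ and ready for $\X_j$. Since $\B_j$ contains the stable subspace of $\X_j$, all eigenvalues on $\X_j/\B_j$ are critical. Lemma~\ref{lem:finish} then gives a gain that is regular on $\X_j$ and ready for $\X_j$.

By induction we reach a gain that is regular on $\X_t=\Complex^n$. It damps $\Complex^n$ by Lemma~\ref{lem:damp}. The claims follow from Lemma~\ref{lem:small} and the decomposition in Lemma~\ref{lem:disk}.
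\end{proof}

\begin{corollary}\label{cor:suff}
Under \eqref{eqn:suff} the greedy ladder is admissible. Hence a universal gain exists.
\end{corollary}

\begin{proof}
For $j=0$ use (A2). For $j\ge1$ we have $\Y_j\supset C\B$, and $C$ maps $X_\mu/(\X_j)_\mu$ onto $(\Y_j+CX_\mu)/\Y_j$. Therefore
\[
n_\mu-n_\mu(\X_j)\ge\dim(\Y_j+CX_\mu)-\dim\Y_j\ge n_\mu-\dim\Y_j ,
\]
which is \eqref{eqn:ladder}.
\end{proof}

If $\mu$ is not defective, detectability gives $n_\mu=\dim CX_\mu$, and the inequality in \eqref{eqn:suff} holds automatically. So Corollary~\ref{cor:suff} contains the existence result of \cite{tuna08}.

\section{Necessity of the conditions}\label{sec:nec}

The next proof is a standard use of Puiseux series at a boundary zero of a stable polynomial in two variables; see \cite{bickel21} for the general theory.

\begin{theorem}\label{thm:nec}
Let $(C,A)$ be any real pair with a universal gain $L$. Then (A1), (A2), and \eqref{eqn:nec} hold. Moreover, ${\rm tr}\,C(sI-A)^{-1}L$ has at most a simple pole at each critical $\mu$.
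\end{theorem}

\begin{proof}
By Lemma~\ref{lem:disk}, $A-\eps LC$ is Schur for $|1-\eps|<1$. Taking $\eps=1$ gives (A2), and letting $\eps\to0$ gives (A1).

Let $\chi(s,\eps):=\det(sI-A+\eps LC)$. None of its $n_\mu$ roots $s_i(\eps)$ that tend to $\mu$ is constant. So each has a Puiseux expansion $\mu(1-\sigma\eps^\alpha+\cdots)$ with $\sigma\ne0$ and rational $\alpha>0$. Every ray with $|\arg\eps|<\pi/2$ starts inside the disk $|1-\eps|<1$. Hence $\re(\sigma\eps^\alpha)\ge0$ on the right half-plane, for every determination of $\eps^\alpha$. If $\alpha$ were not an integer, these determinations would sum to zero. All the real parts would then vanish on the half-plane, which is impossible. So $\alpha$ is an integer, and the inequality forces $\alpha=1$ and $\sigma>0$.

Near $(\mu,0)$, therefore, $\chi$ is a nonvanishing analytic function times
\[
\prod_{i=1}^{n_\mu}(s-s_i(\eps)),\qquad s_i(\eps)=\mu(1-\sigma_i\eps)+o(\eps),\quad\sigma_i>0 .
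\]
Thus $\chi(\mu,\cdot)$ has a zero of order exactly $n_\mu$ at the origin. Its degree is at most $\rank C$, which proves \eqref{eqn:nec}. Finally, the trace in the statement is $\partial_\eps\log\chi$ at $\eps=0$, whose polar part at $\mu$ is $\mu\sum_i\sigma_i/(s-\mu)$.
\end{proof}

The condition on the trace can force $A-\eps LC$ to preserve a subspace. This is why \eqref{eqn:ladder} involves the lower rungs.

\begin{lemma}\label{lem:obstruct}
Suppose that $\dim C\B=1$ and that, for the greedy ladder, $n_\mu\le2n_\mu(\X_1)$ for every critical $\mu$. If a universal gain exists, then $n_\mu(\X_1)\le1$ for every critical $\mu$.
\end{lemma}

\begin{proof}
Let $L$ be universal and let the real vector $e$ span $\Y_1=C\B$. By (A2), each $X_\mu$ is spanned by a single Jordan chain $v_1,\dots,v_N$, with $v_1$ an eigenvector. The first $N_1:=n_\mu(\X_1)\ge1$ of these vectors span $(\X_1)_\mu$. So $Cv_a=\gamma_ae$ for $a\le N_1$, and $\gamma_1\ne0$.

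Let $\ell_a$ be the row of $L$ along $v_a$ in a Jordan basis of $A$. By Theorem~\ref{thm:nec}, the coefficient of $(s-\mu)^{-k-1}$ in the trace vanishes for $k\ge1$:
\[
\sum_{a=1}^{N-k}\ell_{a+k}Cv_a=0 .
\]
For $k\ge N_1$ only indices $a\le N-N_1\le N_1$ occur. Taking $k=N-1,\dots,N_1$ in turn gives $\ell_ae=0$ for all $a>N_1$. Since $\X_1$ contains the stable subspace, we conclude that $Le\in\X_1$. Hence $\X_1$ is invariant under $A-\eps LC$. The system restricted to $\X_1$ thus has a universal gain and an output matrix of rank one. Now apply \eqref{eqn:nec} to it.
\end{proof}

\begin{theorem}\label{thm:exact}
Assume (A1) and (A2).
\begin{enumerate}
\item[(a)] Suppose that at most one critical eigenvalue is defective (a conjugate pair counts as two), or that $C\B=\range C$. Then a universal gain exists if and only if \eqref{eqn:nec} holds.
\item[(b)] Suppose that $\rank C\le2$, or that $n_\mu\le2$ for all critical $\mu$. Then a universal gain exists if and only if \eqref{eqn:suff} holds.
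\end{enumerate}
\end{theorem}

\begin{proof}
In case (a) we have $C(\B+X_\mu)=\range C$ for each defective critical $\mu$. So \eqref{eqn:suff} and \eqref{eqn:nec} are equivalent, and Corollary~\ref{cor:suff} and Theorem~\ref{thm:nec} apply.

In case (b) sufficiency is Corollary~\ref{cor:suff}. Conversely, let a universal gain exist. Then $n_\nu\le2$ for all critical $\nu$, by hypothesis or by \eqref{eqn:nec}. If \eqref{eqn:suff} fails at $\mu$, then $n_\mu=2$ and $\dim C(\B+X_\mu)=1$. Hence $\dim C\B=1$ and $n_\mu(\X_1)=2$. Since $n_\nu\le2\le2n_\nu(\X_1)$ for all critical $\nu$, this contradicts Lemma~\ref{lem:obstruct}.
\end{proof}

In particular, Theorem~\ref{thm:exact} settles every system of order at most four: two defective critical eigenvalues must then both be double.

\begin{example}\label{ex:no}\rm
Let $A=\diag(J_2(1),J_2(-1))$ and
\[
C_1=\begin{bmatrix}1&0&0&0\\0&0&1&0\end{bmatrix},\qquad
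C_2=\begin{bmatrix}1&0&1&0\\0&0&0&1\end{bmatrix}.
\]
Both pairs $(C_i,A)$ are observable and satisfy \eqref{eqn:nec}. Since $C_1\B=\Complex^2$, the first has a universal gain. Since $\dim C_2(\B+X_1)=1$, the second has none, by Theorem~\ref{thm:exact}(b). Thus \eqref{eqn:nec} is not sufficient. By Theorem~\ref{thm:exact}(a), no example of lower order exists.
\end{example}

The obstruction in Example~\ref{ex:no} is specific to memoryless feedback.

\begin{corollary}\label{cor:memory}
Let $(C,A)$ be any real pair. There are $L_0,L_1$ such that $u_i(k)=L_0z_i(k)+L_1z_i(k-1)$ synchronizes all connected networks from all initial data if and only if (A1), (A2), and \eqref{eqn:nec} hold.
\end{corollary}

\begin{proof}
With the extra state $L_1z_i(k-1)$, such a law is a universal gain $[L_0^T\ L_1^T]^T$ for
\[
\tilde A=\begin{bmatrix}A&I\\0&0\end{bmatrix},\qquad\tilde C=[C\ \ 0].
\]
Each of (A1), (A2), and \eqref{eqn:nec} holds for this pair exactly when it holds for $(C,A)$. Also $\tilde C$ maps $\ker\tilde A=\{(x,-Ax)\}$ onto $\range C$. So Theorems~\ref{thm:nec} and~\ref{thm:exact}(a) apply.
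\end{proof}

Outside the cases of Theorem~\ref{thm:exact}, an admissible ladder need not be necessary.

\begin{example}\label{ex:gap}\rm
Let $A=\diag(J_3(1),J_2(-1),0)$ and
\[
C=\begin{bmatrix}1&0&0&1&0&0\\0&0&0&0&0&1\\0&0&0&0&1&0\end{bmatrix},\qquad
L^T=\begin{bmatrix}6&0&0&-3&0&1\\0&-11&0&0&1&0\\0&0&12&0&0&0\end{bmatrix}.
\]
In any ladder, let $\Y_j$ be the first member that contains $[1\ 0\ 0]^T$. Then $\X_{j-1}$ lies in the stable subspace, so $\Y_j\subset C\B$ has dimension at most two. But $n_1(\X_j)=3$, so no ladder is admissible.

On the other hand, $\det(sI-A+\eps LC)$ equals $s(s-1)^3(s+1)^2$ times
\[
1+\eps\Big(\frac6{s-1}-\frac3{s+1}\Big)+\frac{\eps^2}{s}\Big(\frac{11}{(s-1)^2}-\frac1{(s+1)^2}\Big)+\frac{12\,\eps^3}{s(s+1)(s-1)^3}.
\]
Its terms of lowest order at $(s,\eps)=(1,0)$ are $4\prod_{\sigma=1}^3(s-1+\sigma\eps)$. At $(-1,0)$ they are $8((s+1)^2-3\eps(s+1)+\eps^2)$. In each case the tangent lines are distinct, so the roots are analytic in $\eps$. They have $\sigma=1,2,3$ and $\sigma=(3\pm\sqrt5)/2$, respectively. Thus $L$ damps $\Complex^6$, and a small positive multiple of $L$ is universal.
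\end{example}

What remains open is an exact test for the pairs that satisfy \eqref{eqn:nec} but have no admissible ladder. Apart from those settled by Theorem~\ref{thm:exact}(b), such pairs have at least three outputs, at least two defective critical eigenvalues, a critical eigenvalue of multiplicity at least three, and $C\B\ne\range C$.

\section{Dual problem}\label{sec:dual}

Now let the full state be coupled and the input be restricted:
\begin{equation}\label{eqn:dual}
x_i^+=A^Tx_i+C^Tu_i,\qquad z_i=\sum_{j=1}^p\lambda_{ij}(x_j-x_i).
\end{equation}

\begin{theorem}\label{thm:dual}
The law $u_i=L^Tz_i$ synchronizes \eqref{eqn:dual} for all connected $\Lambda$ if and only if $L$ is universal for \eqref{eqn:system}. In particular, under the hypotheses of Theorem~\ref{thm:main}, the gain of Algorithm~\ref{alg:L} makes the solutions synchronize to $(r^T\otimes(A^T)^k)\ex(0)$. The existence criteria of Theorem~\ref{thm:exact} apply without change.
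\end{theorem}

\begin{proof}
The decomposition in Lemma~\ref{lem:disk}, applied to \eqref{eqn:dual}, has the diagonal blocks $A^T-(1-\lambda)C^TL^T$. These are the transposes of the blocks for \eqref{eqn:system}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{arnold71}
V.~I. Arnold. On matrices depending on parameters. \emph{Russian Mathematical Surveys}, 26(2):29--43, 1971.

\bibitem{bickel21}
K.~Bickel, G.~Knese, J.~E. Pascoe, and A.~Sola. Local theory of stable polynomials and bounded rational functions of several variables. arXiv:2109.07507, 2021.

\bibitem{gantmacher}
F.~R. Gantmacher. \emph{The Theory of Matrices}, volume~2. Chelsea, 1959.

\bibitem{li11}
Z.~Li, Z.~Duan, and G.~Chen. Consensus of discrete-time linear multi-agent systems with observer-type protocols. arXiv:1102.5599, 2011.

\bibitem{liu24}
Z.~Liu, A.~Saberi, and A.~A. Stoorvogel. Scale-free noncollaborative linear protocol design for a class of homogeneous multi-agent systems. \emph{IEEE Transactions on Automatic Control}, 69:3333--3340, 2024.

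\bibitem{scardovi09}
L.~Scardovi and R.~Sepulchre. Synchronization in networks of identical linear systems. \emph{Automatica}, 45:2557--2562, 2009.

\bibitem{tuna08}
S.~E. Tuna. Synchronizing discrete-time neutrally stable linear systems via partial-state coupling. arXiv:0801.2945, 2008.

\bibitem{tuna09}
S.~E. Tuna. Conditions for synchronizability in arrays of coupled linear systems. arXiv:0811.3530, 2008.

\bibitem{xia15}
T.~Xia and L.~Scardovi. Output-feedback synchronizability of linear time-invariant systems. arXiv:1512.01910, 2015.

\end{thebibliography}

\end{document}
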